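\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[title]{appendix}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem*{frontier}{The frontier theorem}
\newtheorem*{bs}{The Bondareva--Shapley theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\scshape Every totally balanced game\\ comes from an exchange economy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
I ask which cooperative games without side payments can arise from trade in finitely many goods. The main theorem confirms a 1973 conjecture of Billera and Bixby: a game is generated by a pure exchange economy with continuous concave utilities if and only if it is totally balanced. For $n$ players, the number of goods required in the worst case is $2^{\Theta(n)}$, whereas $2n$ goods are enough if production is allowed. By making the players very risk-averse, I carry the result over to Scarf's ordinal balancedness and quasi-concave utilities. There the representation can be made exact for finitely generated games and arbitrarily accurate for all games, but it cannot always be made exact. I give applications to production and to competitive payoffs.
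\end{abstract}

\section{Introduction}
\label{sec:intro}

An exchange economy assigns a Pareto frontier to every group of traders, namely the frontier that the group can reach using only its own endowments. This collection of frontiers is a cooperative game without side payments, and it contains all the information needed to find the payoffs in the economy's core. If utilities are concave, then the frontiers of different groups are linked: whatever a group could obtain on average by dividing its members' time among subgroups, it can also obtain outright. Games with this property are called \emph{totally balanced.}

In this paper, I study whether exchange implies anything further. When side payments are possible, it does not (Shapley and Shubik, 1969). Billera and Bixby (1973a,b) conjectured that the same is true without side payments, so that every totally balanced game comes from a pure exchange economy with finitely many goods and continuous concave utilities. The conjecture is known to hold for polyhedral games, for games that are balanced with slack, and when production is admitted. As far as I know, the general case has remained open.

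My approach to an ordinal version of the conjecture is prompted by Curello, Sinander and Whitmeyer (2026), who ask how payoffs may be transformed if the Pareto frontier of every sub-population is to move in a predictable way. Their answer is that payoffs must be transformed individual by individual, and that the direction of movement is governed by curvature. Affine transformations leave every frontier in place, while concave ones weaken mixtures relative to sure outcomes. I use the concave ones to pass from the conjecture to its ordinal counterpart.

The main theorem states that the conjecture is true. Each way of rescaling the players' payoffs yields a game with side payments, whose core supplies a vector of prices, and I define utilities as lower envelopes over all rescalings. The obstacle is that one player's scale can be arbitrarily small compared with another's, which threatens to make utilities infinite. I remove it by opening a separate market for each ranking of the scales. In each market, a player holds stocks only of those goods that are wanted by players ranked no higher than herself.

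This construction uses many goods, and I show that every construction must. About $2^n$ goods are always enough for $n$ players, but some polyhedral games need exponentially many. The constructions known for side payments and for production, which use a number of goods linear in $n$, thus have no analogue for pure exchange.

Concavity is a cardinal property. In an extension, I ask only for quasi-concave utilities, and replace total balancedness by the ordinal condition of Scarf (1967). The first condition evaluates a division of time by its average payoff, and the second by its worst payoff. Sufficient risk-aversion makes the two nearly the same. It follows that Scarf's condition characterises the limits of games of quasi-concave economies, and that it is exactly sufficient for finitely generated games. A three-player example shows that it is not exactly sufficient in general.

I give two applications. The first is that production can always be replaced by exchange without altering any group's frontier. The second is that the representing exchange economy can be chosen so that its competitive payoffs are precisely the inner core of the game.

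\subsection{Related literature}
\label{sec:intro:lit}

The representation problem originates with Shapley and Shubik (1969); Kannai (1992) surveys it. Billera and Bixby (1973a) characterised the payoff sets of the grand coalition, taken in isolation. For whole games, the closest results are those of Billera and Bixby (1973b), who proved the conjecture for polyhedral games, and Mas-Colell (1975), who proved it under a slackness assumption. Theorem~\ref{thm:main} requires neither restriction.

Billera and Bixby (1974) and Billera (1974) represent every totally balanced game by an economy with production. Later work has built on such economies: Qin (1993) identified the competitive payoffs of one of them with the inner core, as conjectured by Shapley and Shubik (1975), and Inoue (2013) treated coalition production. From Billera and Bixby I borrow the device of giving each player one good to sell and another to consume. Rescaling payoffs and then allowing transfers is Shapley's (1969) method, and building a utility as a lower envelope of budget functions goes back at least to Afriat (1967). The new ingredient is the ranking of the scales.

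Hart (1982) studied the number of goods needed with side payments, which is linear in $n$. I know of no earlier exponential lower bound for pure exchange. Its proof is a `fooling set' argument, of the kind familiar from Yannakakis (1991).

That concave transformations enlarge the set of objects undominated by mixtures was shown by Weinstein (2016) and Battigalli, Cerreia-Vioglio, Maccheroni and Marinacci (2016), and the converse by Curello, Sinander and Whitmeyer (2026). Weinstein also observed that under extreme risk-aversion, dominance by mixtures gives way to the ordinal dominance of B\"orgers (1993). Proposition~\ref{prop:cara} is a quantitative version of this idea for coalitions. Weber (1977, 1978) studied which payoff sets the grand coalition can have when utilities are quasi-concave. My three-player counterexample concerns only that set, and I claim no priority for it.

\subsection{Roadmap}
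\label{sec:intro:roadmap}

Section~\ref{sec:background} recalls two known results, and section~\ref{sec:setup} describes games and economies. In section~\ref{sec:main}, I prove the conjecture (Theorem~\ref{thm:main}) and bound the number of goods. Section~\ref{sec:appl} gives the applications, and section~\ref{sec:ordinal} the ordinal counterpart (Theorem~\ref{thm:ordinal}). The remaining proofs are in the appendices.

\section{Background}
\label{sec:background}

Throughout, $N=\{1,\dots,n\}$ is the set of players, and a \emph{coalition} is a non-empty subset of $N$. I write $a(S)=\sum_{i\in S}a_i$, and $\one$ for a vector of ones. Inequalities between vectors are coordinate-wise.

\subsection{Risk-aversion and Pareto frontiers}
\label{sec:background:risk}

Given finitely many payoff vectors in $\R^N$, the \emph{frontier} of a coalition $S$ consists of those vectors for which no mixture is weakly better for all members of $S$ and strictly better for one. The following is part of Theorem~1 of Curello, Sinander and Whitmeyer (2026).

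\begin{frontier}
Let $n\geq 2$. Applying a map $\Phi:\R^N\to\R^N$ to the payoff vectors weakly expands every coalition's frontier, for every finite list of vectors, if and only if $\Phi(v)=(\phi_i(v_i))_{i\in N}$, where the functions $\phi_i$ are either all concave and strictly increasing or all constant. It always weakly contracts these frontiers if and only if it has this form with every $\phi_i$ convex and strictly increasing.
\end{frontier}

The mechanism is Jensen's inequality: a concave transformation lowers the certainty equivalent of every mixture, and leaves sure outcomes ranked as before. The proofs for section~\ref{sec:ordinal} use this mechanism, but do not invoke the theorem.

\subsection{Balanced weights and the core}
\label{sec:background:bs}

Non-negative weights $\delta_S$, indexed by the coalitions $S\subseteq T$, are \emph{balanced on $T$} if $\sum_{S\ni i}\delta_S=1$ for each $i\in T$. One may read $\delta_S$ as the share of time for which $S$ operates. The next result is due to Bondareva (1963) and Shapley (1967).

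\begin{bs}
Let a number $h_S$ be given for each coalition $S\subseteq T$. There is a $\pi\in\R^T$ with $\pi(T)=h_T$ and $\pi(S)\geq h_S$ for all $S\subseteq T$ if and only if $\sum_S\delta_Sh_S\leq h_T$ whenever $\delta$ is balanced on $T$.
\end{bs}

\section{Setup}
\label{sec:setup}

\subsection{Environment}
\label{sec:setup:env}

A \emph{game} $V$ assigns to each coalition $S$ a set $V(S)=C_S-\R^S_+$, where $C_S\subseteq\R^S$ is non-empty and compact. The game is \emph{finitely generated} if every $C_S$ can be taken finite.

An \emph{economy} $E$ consists of a finite number $m$ of goods and, for each player $i$, an endowment $\omega_i\in\R^m_+$ and a continuous utility $u_i:\R^m_+\to\R$. It is \emph{concave} (\emph{quasi-concave}) if every $u_i$ is. An \emph{$S$-allocation} is a family $(x_i)_{i\in S}$ in $\R^m_+$ with $\sum_{i\in S}x_i=\sum_{i\in S}\omega_i$. The game of $E$ is given by
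\[
V_E(S)=\bigl\{v\in\R^S:\text{some $S$-allocation has $u_i(x_i)\geq v_i$ for all $i\in S$}\bigr\}.
\]
I say that $E$ \emph{represents} $V$ if $V_E=V$.\footnote{One may instead normalise the total endowment to $\one$ and define utilities on the unit cube, as Billera and Bixby do. The economies constructed below take that form after a change of units and a restriction of the domain.}

\begin{definition}
\label{def:balanced}
A game $V$ is \emph{totally balanced} if every $V(S)$ is convex and
\[
\Bigl(\,\sum_{S\ni i}\delta_Sv^S_i\Bigr)_{i\in T}\in V(T)
\]
for every coalition $T$, all weights $\delta$ balanced on $T$, and all $v^S\in V(S)$. It is \emph{ordinally totally balanced} if, for all such $T$, $\delta$ and $v^S$,
\[
\Bigl(\min\bigl\{v^S_i: S\ni i,\ \delta_S>0\bigr\}\Bigr)_{i\in T}\in V(T).
\]
\end{definition}

The second property is Scarf's (1967) balancedness, imposed on every subgame. It is implied by the first.

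\subsection{Payoff transformations}
\label{sec:setup:trans}

Continuous and strictly increasing functions $\phi_i:\R\to\R$, applied player by player, turn a game into another game. If the original game is represented by utilities $u_i$, then the new one is represented by utilities $\phi_i\circ u_i$. Ordinal total balancedness and quasi-concavity survive all such transformations. Total balancedness and concavity survive the affine ones.

\begin{example}
\label{example:coin}
Let $n=2$, $C_{\{1\}}=C_{\{2\}}=\{0\}$ and $C_N=\{(1,0),(0,1),(\frac13,\frac13)\}$. This game is ordinally totally balanced. It is not totally balanced, since a coin toss between the first two vectors yields $(\frac12,\frac12)\notin V(N)$. If both players' payoffs are transformed by $t\mapsto-e^{-Kt}$, then the certainty equivalent of the toss is at most $(\log 2)/K$. For large $K$, the toss therefore adds almost nothing to what was feasible already.
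\end{example}

Adding a constant to all payoffs affects none of the results. I therefore assume, unless stated otherwise, that $C_S\subseteq[0,M]^S$ for every $S$, where $M\geq1$.

\subsection{Representation questions}
\label{sec:setup:questions}

Each notion of balancedness has a well-known source in exchange.

\begin{observation}
\label{obs:nec}
The game of a concave economy is totally balanced. The game of a quasi-concave economy is ordinally totally balanced.
\end{observation}

\begin{proof}
Let $\delta$ be balanced on $T$, and let $(x^S_i)_{i\in S}$ be an $S$-allocation for each $S\subseteq T$. Then $x_i=\sum_{S\ni i}\delta_Sx^S_i$ defines a $T$-allocation. Concavity bounds $u_i(x_i)$ below by the $\delta$-average of the numbers $u_i(x^S_i)$, and quasi-concavity bounds it below by the least of those with $\delta_S>0$. In the concave case, averaging two $S$-allocations shows that $V_E(S)$ is convex.
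\end{proof}

My questions are whether each of these two implications can be reversed, and how many goods a reversal needs.

\section{Main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For a game $V$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $V$ is totally balanced.
\item $V$ is represented by a concave economy.
\item $V$ is represented by a concave economy with weakly increasing utilities and at most $3n^22^n$ goods.
\end{enumerate}
\end{theorem}

Clearly (c) implies (b), and (b) implies (a) by Observation~\ref{obs:nec}. That (a) implies (b) is the conjecture of Billera and Bixby. I prove it in section~\ref{sec:main:schemes}, and refine the construction to obtain (c) in section~\ref{sec:main:goods}.

The idea is as follows. Multiply each player's payoff by a scale $\lambda_i>0$, and allow side payments. Coalition $S$ is then worth
\[
h_S(\lambda)=\max_{v\in C_S}\sum_{i\in S}\lambda_iv_i .
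\]
Suppose that wages $\pi_i$ cover the worth of every coalition. Let player $i$ own a \emph{service,} priced at $\pi_i$, and want a \emph{product,} priced at $\lambda_i$. A coalition can then deliver any of its payoff vectors by appointing a manager, who collects the other members' services and hands them their products. The wages ensure that enough value is left for the manager.

Since there is no production, the manager must supply these products from her own stock. This is where the difficulty lies. If she owns a product whose price is arbitrarily large relative to her own scale, then losing it costs her an unbounded amount of utility. The remedy is to appoint as manager the member with the largest scale. As trades cannot depend on $\lambda$, this requires a separate set of goods for each ranking of the scales.

\subsection{Pricing schemes}
\label{sec:main:schemes}

Fix a totally balanced game $V$, and let
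\[
P=\bigl\{(\lambda,\pi)\in(0,\infty)^N\times\R^N:\pi(S)\geq h_S(\lambda)\text{ for every coalition }S\bigr\}.
\]
This set describes the whole game. The proof of the next lemma, in appendix~\ref{app:dual}, is the only step of the construction that uses total balancedness.

\begin{lemma}
\label{lemma:dual}
The set $P$ is non-empty, and $\pi\geq0$ whenever $(\lambda,\pi)\in P$. For every coalition $T$, a vector $v\in\R^T$ belongs to $V(T)$ if and only if $\sum_{i\in T}\lambda_iv_i\leq\pi(T)$ for all $(\lambda,\pi)\in P$.
\end{lemma}

\begin{definition}
\label{def:scheme}
A \emph{pricing scheme} with $m$ goods consists of endowments $\omega_i\in\R^m_+$ and a map $p:P\to\R^m_+$ with the following two properties.
\begin{enumerate}[label=(\Alph*)]
\item There is a constant $B$ such that $p(\lambda,\pi)\cdot\omega_i\leq\pi_i+B\lambda_i$ for all $i\in N$ and $(\lambda,\pi)\in P$.
\item For every coalition $S$ and every $v\in C_S$, there is an $S$-allocation $(x_i)_{i\in S}$ such that
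\[
\pi_i+p(\lambda,\pi)\cdot(x_i-\omega_i)\geq\lambda_iv_i\quad\text{for all $i\in S$ and $(\lambda,\pi)\in P$.}
\]
\end{enumerate}
\end{definition}

Note that in (B), a single allocation must work for all $(\lambda,\pi)$.

\begin{proposition}
\label{prop:scheme}
Given a pricing scheme, the functions
\begin{equation}
\label{eq:utility}
u_i(x)=\inf_{(\lambda,\pi)\in P}\frac{\pi_i+p(\lambda,\pi)\cdot(x-\omega_i)}{\lambda_i}
\end{equation}
are real-valued, concave, weakly increasing and continuous on $\R^m_+$. The economy with these utilities and the scheme's endowments represents $V$.
\end{proposition}

\begin{proof}
We have $u_i<\infty$ since $P$ is non-empty, and $u_i\geq-B$ by (A) and $p\geq0$. As an infimum of weakly increasing affine functions, $u_i$ is weakly increasing, concave and upper semi-continuous. For lower semi-continuity, fix $x\in\R^m_+$ and $\eta\in(0,1)$. Every $y\in\R^m_+$ close enough to $x$ satisfies $y\geq(1-\eta)x$, and so
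\[
u_i(y)\geq u_i((1-\eta)x)\geq(1-\eta)u_i(x)+\eta u_i(0).
\]
The right-hand side tends to $u_i(x)$ as $\eta\to0$. Hence $u_i$ is continuous.

Call the resulting economy $E$. Property (B) says that $C_S\subseteq V_E(S)$, so $V(S)\subseteq V_E(S)$. Conversely, for any $S$-allocation and any $(\lambda,\pi)\in P$,
\[
\sum_{i\in S}\lambda_iu_i(x_i)\leq\pi(S)+p(\lambda,\pi)\cdot\sum_{i\in S}(x_i-\omega_i)=\pi(S).
\]
Thus $V_E(S)\subseteq V(S)$ by Lemma~\ref{lemma:dual}.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{thm:main}]
It suffices to exhibit a pricing scheme. For each ranking (linear order) $\rho$ of $N$ and each $k\in N$, introduce two goods, called \emph{service $(\rho,k)$} and \emph{product $(\rho,k)$.} For every $\rho$, player $i$ owns one unit of service $(\rho,i)$, and $M$ units of product $(\rho,k)$ for each $k$ whom $\rho$ ranks weakly below $i$.

Given $(\lambda,\pi)\in P$, let $\rho(\lambda)$ rank the players in decreasing order of $\lambda_i$, with ties broken by label. Service $(\rho(\lambda),k)$ has price $\pi_k$, and product $(\rho(\lambda),k)$ has price $\lambda_k$. The goods belonging to all other rankings have price zero.

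Every priced product that $i$ owns has price at most $\lambda_i$. Her endowment is therefore worth at most $\pi_i+nM\lambda_i$, which gives (A).

For (B), fix $S$ and $v\in C_S$. For each ranking $\rho$, let $j$ be the member of $S$ whom $\rho$ ranks highest. Every other member $k$ gives $j$ one unit of service $(\rho,k)$, and receives from $j$ in return $v_k$ units of product $(\rho,k)$. These trades are feasible since $0\leq v_k\leq M$, and they do not depend on $(\lambda,\pi)$. Let $(x_i)_{i\in S}$ be the resulting allocation.

Now fix $(\lambda,\pi)\in P$, write $p=p(\lambda,\pi)$, and let $j$ be the member of $S$ whom $\rho(\lambda)$ ranks highest. Only the trades belonging to $\rho(\lambda)$ have any value. Hence $\pi_k+p\cdot(x_k-\omega_k)=\lambda_kv_k$ for $k\in S\setminus\{j\}$, while
\[
\pi_j+p\cdot(x_j-\omega_j)=\pi(S)-\sum_{k\in S\setminus\{j\}}\lambda_kv_k\geq\lambda_jv_j,
\]
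because $\pi(S)\geq h_S(\lambda)\geq\sum_{k\in S}\lambda_kv_k$.
\end{proof}

I call the economy just constructed the \emph{ranked economy} of $V$.

\subsection{The number of goods}
\label{sec:main:goods}

The ranked economy has $2n\cdot n!$ goods. It is possible to index goods by the sets of top-ranked players instead of by whole rankings. The cost is that a coalition's surplus must be relayed to its manager in several steps.

\begin{proposition}
\label{prop:upper}
Every totally balanced game has a pricing scheme with at most $3n^22^n$ goods.
\end{proposition}

The proof is in appendix~\ref{app:upper}. Together with Proposition~\ref{prop:scheme}, it shows that (a) implies (c), which completes the proof of Theorem~\ref{thm:main}. Exponential growth cannot be avoided.

\begin{proposition}
\label{prop:lower}
For each $n\geq129$, there is a totally balanced game, with every $C_S$ a polytope, such that any concave economy representing it has at least $2^{\lfloor(n-1)/64\rfloor}$ goods.
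\end{proposition}

In this game, one player owns everything of value, and there are exponentially many groups whose total payoff is capped. The proof, in appendix~\ref{app:lower}, shows that each cap must be enforced by a different one of the owner's goods. The worst-case number of goods is thus $2^{\Theta(n)}$. I do not know the exact rate.

\section{Applications}
\label{sec:appl}

\subsection{Production}
\label{sec:appl:production}

In a \emph{production economy,} player $i$ has a compact convex consumption set $X_i$, a compact convex technology $Y_i$, an endowment $\omega_i\in X_i-Y_i$, and a continuous concave utility on $X_i$. Coalition $S$ may choose any $x_i\in X_i$ and $y_i\in Y_i$ with $\sum_{i\in S}(x_i-y_i-\omega_i)=0$. Averaging production plans along with consumption in the proof of Observation~\ref{obs:nec} shows that the resulting game is totally balanced. So Theorem~\ref{thm:main} yields:

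\begin{corollary}
\label{cor:production}
For every production economy, there is a concave exchange economy in which every coalition has exactly the same set of feasible payoffs.
\end{corollary}

Production therefore makes no difference to which games can arise. It can make an exponential difference to the number of goods, since the game in Proposition~\ref{prop:lower}, like every totally balanced game, needs no more than $2n$ goods when production is allowed (Billera and Bixby, 1974).

\subsection{Competitive payoffs}
\label{sec:appl:competitive}

A \emph{competitive equilibrium} is a price vector $q\in\R^m$ and an $N$-allocation such that each $x_i$ maximises $u_i$ on $\{y\in\R^m_+:q\cdot y\leq q\cdot\omega_i\}$. The vector $(u_i(x_i))_{i\in N}$ is then a \emph{competitive payoff.} The \emph{inner core} of $V$ is the set of $v\in V(N)$ for which there is a $\lambda\in(0,\infty)^N$ with $\sum_{i\in S}\lambda_iv_i\geq h_S(\lambda)$ for every coalition $S$.

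\begin{proposition}
\label{prop:competitive}
If $V$ is totally balanced, then the set of competitive payoffs of its ranked economy is equal to the inner core of $V$.
\end{proposition}

Qin (1993) obtained this equality for a representation with production. Proposition~\ref{prop:competitive}, proved in appendix~\ref{app:competitive}, shows that exchange is enough.

\section{Ordinal balancedness}
\label{sec:ordinal}

I now turn to the second implication in Observation~\ref{obs:nec}.

\begin{theorem}
\label{thm:ordinal}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A game $V$ is ordinally totally balanced if and only if, for every $\eps>0$, there is a quasi-concave economy $E$ such that
\[
V(S)\subseteq V_E(S)\subseteq V(S)+\eps\one\quad\text{for every coalition $S$.}
\]
\item A finitely generated game is ordinally totally balanced if and only if it is represented by a quasi-concave economy.
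\item There is an ordinally totally balanced three-player game that is not represented by any quasi-concave economy.
\end{enumerate}
In (a) and (b), the economy may be chosen to have weakly increasing utilities and at most $3n^22^n$ goods.
\end{theorem}

The bound on the number of goods depends neither on $\eps$ nor on the number of generating vectors. This is because the proof, instead of adding goods to exclude infeasible vectors one at a time, changes the players' attitude to risk.

An ordinally totally balanced game need not be totally balanced, because mixtures may reach payoffs that are otherwise infeasible. Adding all mixtures restores total balancedness, but enlarges the game. The mechanism behind the frontier theorem says that the enlargement, measured in certainty equivalents, shrinks as the players become more risk-averse. Example~\ref{example:coin} illustrates this. The next proposition shows that the enlargement vanishes at a rate which is uniform over all games.

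\begin{proposition}
\label{prop:cara}
Let $V$ be ordinally totally balanced, and let $K>0$. Put $\phi(t)=-e^{-Kt}$ and $\eps=K^{-1}\log\bigl((2n+1)\,n!\bigr)$, and apply $\phi$ to vectors coordinate by coordinate. There is a totally balanced game $W$ such that, for every coalition $T$,
\begin{enumerate}[label=(\roman*)]
\item $\phi(v)\in W(T)$ for every $v\in C_T$, and
\item every $w\in W(T)$ satisfies $w\leq\phi(v+\eps\one)$ for some $v\in C_T$.
\end{enumerate}
\end{proposition}

The proof is in appendix~\ref{app:cara}. Here $W$ has negative payoffs, which is harmless since Theorem~\ref{thm:main} is unaffected by translation.

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}(a) and (b)]
The `if' claims follow from Observation~\ref{obs:nec}, using in (a) that each $V(T)$ is closed.

For the converse in (a), fix $\eps>0$. Choose $K$ so that Proposition~\ref{prop:cara} applies with this $\eps$, and let $W$ be the game that it provides. By Theorem~\ref{thm:main}, $W$ is represented by an economy with at most $3n^22^n$ goods and concave, weakly increasing utilities $\tilde u_i$. Define
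\[
u_i=\phi^{-1}\bigl(\min\{\tilde u_i,\phi(M+\eps)\}\bigr).
\]
This is a continuous and weakly increasing transformation of $\tilde u_i$, so it is continuous, weakly increasing and quasi-concave. Let $E$ be the economy with these utilities and the same endowments. By (i), each $v\in C_S$ is weakly exceeded by the utility vector of some $S$-allocation in $E$. By (ii), the utility vector of each $S$-allocation in $E$ is at most $v+\eps\one$ for some $v\in C_S$. These are the two required inclusions.

For the converse in (b), let $G$ be the finite set of all coordinates of vectors in the sets $C_S$. Take $\eps>0$ smaller than the distance between any two elements of $G$, and let $E$ be as above. The intervals $[g,g+\eps]$ for $g\in G$ are disjoint. So there is a continuous and weakly increasing $\chi:\R\to\R$ which equals $g$ on $[g,g+\eps]$ for each $g\in G$. For $v\in C_S$, the inequality $u_i\geq v_i$ implies $\chi(u_i)\geq v_i$, and $u_i\leq v_i+\eps$ implies $\chi(u_i)\leq v_i$. Hence the utilities $\chi\circ u_i$ represent $V$ exactly.
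\end{proof}

The last step gives the utilities thick indifference sets, one for each element of $G$. A continuous function of finitely many goods has room for only countably many of these. Part (c), proved in appendix~\ref{app:counter}, exhibits a game that would need uncountably many. An exact characterisation of the games of quasi-concave economies must therefore involve more than balancedness, and I do not provide one.

\begin{appendices}

\section{Proof of Lemma~\ref{lemma:dual}}
\label{app:dual}

The set $P$ contains $(\one,nM\one)$. If $(\lambda,\pi)\in P$, then $\pi_i\geq h_{\{i\}}(\lambda)\geq0$. If moreover $v\in V(T)$, then $\sum_{i\in T}\lambda_iv_i\leq h_T(\lambda)\leq\pi(T)$.

Suppose that $v\notin V(T)$. Since $V(T)$ is closed and convex, there is a $\lambda\in\R^T$ with $\lambda\cdot v>\sup_{w\in V(T)}\lambda\cdot w$. The supremum is finite, which forces $\lambda\geq0$, and it then equals $\max_{w\in C_T}\lambda\cdot w$. This maximum is continuous in $\lambda$, so we may take every $\lambda_i$ to be strictly positive. Set $\lambda_i=1$ for $i\notin T$.

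For each coalition $S\subseteq T$, choose a $v^S\in C_S$ that attains $h_S(\lambda)$. If $\delta$ is balanced on $T$, then total balancedness gives
\[
\sum_S\delta_Sh_S(\lambda)=\sum_{i\in T}\lambda_i\sum_{S\ni i}\delta_Sv^S_i\leq h_T(\lambda).
\]
By the Bondareva--Shapley theorem, there is a $\pi\in\R^T$ with $\pi(T)=h_T(\lambda)$ and $\pi(S)\geq h_S(\lambda)$ for all $S\subseteq T$. In particular, $\pi\geq0$. Set $\pi_i=M\lambda(N)$ for $i\notin T$. Any coalition $S\not\subseteq T$ then has $\pi(S)\geq M\lambda(N)\geq h_S(\lambda)$. So $(\lambda,\pi)\in P$, and $\sum_{i\in T}\lambda_iv_i>\pi(T)$. \qed

\section{Proof of Proposition~\ref{prop:upper}}
\label{app:upper}

\paragraph{Goods and endowments.}
For each coalition $A$ and each $k\in N$, there are goods $s(A,k)$ and $c(A,k)$. Player $k$ owns one unit of $s(A,k)$, and each member of $A$ owns $M$ units of $c(A,k)$. For each coalition $A$, each $b\notin A$ and each $k\in N$, there are further goods $s(A,b,k)$ and $c(A,b,k)$. Each member of $A\cup\{b\}$ owns $M$ units of both. The number of goods is at most $2n2^n+n^22^n\leq3n^22^n$.

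\paragraph{Prices.}
Fix $(\lambda,\pi)\in P$. List the players as $a_1,\dots,a_n$ in decreasing order of $\lambda_i$, with ties broken by label. Write $A_\ell=\{a_1,\dots,a_\ell\}$, $\mu_\ell=\lambda_{a_\ell}$ and $\mu_{n+1}=0$. For $1\leq\ell\leq n+1$, let
\[
\pi_k^\ell=\min\{\pi_k,nM\mu_\ell\}\quad\text{and}\quad\lambda_k^\ell=\min\{\lambda_k,\mu_\ell\}.
\]
Both are weakly decreasing in $\ell$, and both vanish at $\ell=n+1$. The prices are
\[
\begin{array}{ll@{\qquad}ll@{\qquad}l}
s(A_\ell,k): & \pi_k^\ell-\pi_k^{\ell+1}, & c(A_\ell,k): & \lambda_k^\ell-\lambda_k^{\ell+1} & (1\leq\ell\leq n),\\[4pt]
s(A_\ell,a_{\ell+1},k): & \pi_k^{\ell+1}, & c(A_\ell,a_{\ell+1},k): & \lambda_k^{\ell+1} & (1\leq\ell<n).
\end{array}
\]
All other goods have price zero.

\paragraph{Property (A).}
Player $i$'s goods $s(A,i)$ are together worth $\pi_i^1\leq\pi_i$. She owns $c(A_\ell,k)$ only if $i\in A_\ell$, in which case its price is at most $\mu_\ell\leq\lambda_i$. She owns $s(A_\ell,a_{\ell+1},k)$ and $c(A_\ell,a_{\ell+1},k)$ only if $i\in A_{\ell+1}$, in which case their prices are at most $nM\mu_{\ell+1}\leq nM\lambda_i$. There are at most $3n^2$ goods of these three kinds. So (A) holds with $B=3n^3M^2$.

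\paragraph{Property (B).}
Fix $S$ and $v\in C_S$. For each coalition $A$ that meets $S$, let $r(A)$ be the member of $A\cap S$ with the smallest label. For each such $A$ and each $k\in S$, make the following trades.
\begin{enumerate}[label=(\arabic*)]
\item Player $k$ gives $r(A)$ one unit of $s(A,k)$, and receives from her $v_k$ units of $c(A,k)$.
\item For each $b\notin A$, player $r(A\cup\{b\})$ gives $r(A)$ one unit of $s(A,b,k)$, and receives from her $v_k$ units of $c(A,b,k)$.
\end{enumerate}
A player's trade with herself has no effect. Each good changes hands at most once, and its giver owns enough of it. The result is therefore an $S$-allocation $(x_i)_{i\in S}$, and it does not depend on $(\lambda,\pi)$.

Now fix $(\lambda,\pi)\in P$, and write $p=p(\lambda,\pi)$. Let $t$ be the least index with $a_t\in S$. Then $A_\ell$ meets $S$ exactly when $\ell\geq t$, and $r(A_t)=a_t$. Put
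\[
e_k^\ell=\pi_k^\ell-\lambda_k^\ell v_k\quad\text{and}\quad e^\ell=\sum_{k\in S}e_k^\ell,
\]
so that $e_k^{n+1}=e^{n+1}=0$. In trade (1) for $A_\ell$, where $t\leq\ell\leq n$, player $k$ hands $r(A_\ell)$ a net value of $e_k^\ell-e_k^{\ell+1}$. In the trades (2) for $(A_\ell,a_{\ell+1})$, where $t\leq\ell<n$, player $r(A_{\ell+1})$ hands $r(A_\ell)$ a net value of $e^{\ell+1}$. No other trade has any value.

Summing over $\ell$, each $k\in S$ contributes $e_k^t$ through the trades (1). In her role as $r(A_\ell)$, a player collects $(e^\ell-e^{\ell+1})+e^{\ell+1}=e^\ell$, and passes all of it on unless $\ell=t$. Hence
\[
p\cdot(x_i-\omega_i)=
\begin{cases}
-e_i^t+e^t&\text{if $i=a_t$,}\\
-e_i^t&\text{if $i\in S\setminus\{a_t\}$.}
\end{cases}
\]
Every $i\in S$ has $\lambda_i^t=\lambda_i$ and $\pi_i^t\leq\pi_i$, so $\pi_i-e_i^t\geq\lambda_iv_i$. It remains to check that $e^t\geq0$. Since $\pi\geq0$ and $h_S(\lambda)\leq nM\mu_t$,
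\[
\sum_{k\in S}\pi_k^t\geq\min\{\pi(S),nM\mu_t\}\geq h_S(\lambda)\geq\sum_{k\in S}\lambda_kv_k=\sum_{k\in S}\lambda_k^tv_k,
\]
as required. \qed

\section{Proof of Proposition~\ref{prop:lower}}
\label{app:lower}

Let $k=\lfloor(n-1)/64\rfloor$, so that $k\geq2$.

\paragraph{A family of groups.}
Consider the words of length $k$ over an alphabet of $64$ symbols. A given word agrees in more than $k/3$ positions with at most $2^k64^{2k/3}=32^k$ words, itself included. A maximal set of words, no two of which agree in more than $k/3$ positions, therefore has at least $64^k/32^k=2^k$ members. Identify the $64k$ position--symbol pairs with distinct players other than $n$. This yields a family $\mathcal A$ of at least $2^k$ subsets of $N\setminus\{n\}$, each of size $k$, any two of which share at most $k/3$ players.

\paragraph{The game.}
Let $C_S=\{0\}$ if $n\notin S$, and let
\[
C_S=\bigl\{v\in[0,1]^S:v(A\cap S)\leq1\text{ for all }A\in\mathcal A\bigr\}\quad\text{if }n\in S.
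\]
To verify total balancedness, it suffices to consider $T\ni n$ and vectors $v^S\in C_S$. If $\delta$ is balanced on $T$, then $w_i=\sum_{S\ni i}\delta_Sv^S_i$ lies in $[0,1]$, and $w(A\cap T)\leq\sum_{S\ni n}\delta_S=1$ for each $A\in\mathcal A$. So $w\in C_T$.

Suppose that a concave economy represents this game. After deleting any goods that nobody owns, we may assume that $\omega=\sum_{i\in N}\omega_i$ is strictly positive.

\paragraph{A good for each group.}
Fix $A\in\mathcal A$. For $z\in\R^m_+$, let $f(z)$ be the maximum of $\sum_{i\in A}u_i(x_i)$ over bundles $x_i\geq0$ with $\sum_{i\in A}x_i\leq z$. The function $f$ is concave and weakly increasing. Since leftover goods can be given to player $n$, we have $f(\omega)=\max_{v\in V(N)}v(A)=1$. As $\omega$ is interior, $f$ has a supergradient $p^A\geq0$ there. Thus
\begin{equation}
\label{eq:super}
\sum_{i\in A}u_i(x_i)\leq1+p^A\cdot\Bigl(\sum_{i\in A}x_i-\omega\Bigr)\quad\text{for all bundles $x_i\geq0$.}
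\end{equation}
Define
\[
\pi_i=\sup_{x\geq0}\bigl[u_i(x)-p^A\cdot(x-\omega_i)\bigr]\ \text{ for }i\in A,\qquad\pi_i=p^A\cdot\omega_i\ \text{ for }i\notin A.
\]
We have $\pi\geq0$, because $u_i(\omega_i)=0$ for $i\in A$. By \eqref{eq:super}, $\pi(N)\leq1$. For any $S$-allocation, the definition of $\pi$ gives
\begin{equation}
\label{eq:waste}
\sum_{i\in S\cap A}u_i(x_i)\leq\pi(S\cap A)+p^A\cdot\sum_{i\in S\cap A}(x_i-\omega_i)=\pi(S)-\sum_{i\in S\setminus A}p^A\cdot x_i.
\end{equation}

For each $j\in A$, coalition $\{j,n\}$ can give $j$ a payoff of $1$, so $\pi_j+\pi_n\geq1$ by \eqref{eq:waste}. Since $A$ has at least two members, $\pi\geq0$ and $\pi(N)\leq1$, it follows that $\pi_n=1$. That is, $p^A\cdot\omega_n=1$. Hence there is a good $g(A)$ which has a positive price under $p^A$, and of which player $n$ owns a positive amount.

\paragraph{These goods are distinct.}
Fix distinct $A,A'\in\mathcal A$. Let $D=(A\setminus A')\cup(A'\setminus A)$ and $S=D\cup\{n\}$, and write $d=|A\setminus A'|=|A'\setminus A|\geq2k/3$. Define $v\in\R^S$ by $v_i=1/d$ for $i\in D$ and $v_n=0$. Then $v(A\cap S)=v(A'\cap S)=1$. Any other member of $\mathcal A$ meets $D$ in at most $2k/3\leq d$ players. So $v\in C_S$, and some $S$-allocation has $u_i(x_i)\geq v_i$ for all $i\in S$.

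For this allocation, the left-hand side of \eqref{eq:waste} is at least $1$, while $\pi(S)\leq1$. Hence no member of $S\setminus A$ holds any of good $g(A)$. Likewise, no member of $S\setminus A'$ holds any of good $g(A')$. Every member of $S$ lies outside $A$ or outside $A'$. If $g(A)=g(A')$, then nobody in $S$ would hold this good, although player $n$ brought some of it. So $g$ is injective, and there are at least $|\mathcal A|\geq2^k$ goods. \qed

\section{Proof of Proposition~\ref{prop:competitive}}
\label{app:competitive}

Let $v$ belong to the inner core, with associated scales $\lambda$. Put $\pi_i=\lambda_iv_i$, so that $(\lambda,\pi)\in P$, and let $q=p(\lambda,\pi)$. By \eqref{eq:utility},
\begin{equation}
\label{eq:budget}
u_i(y)\leq v_i+q\cdot(y-\omega_i)/\lambda_i\quad\text{for all $i\in N$ and $y\geq0$.}
\end{equation}
Since $v\in V(N)$, some $N$-allocation has $u_i(x_i)\geq v_i$ for all $i$. By \eqref{eq:budget}, the numbers $q\cdot(x_i-\omega_i)$ are non-negative. They sum to zero, so each is zero. Using \eqref{eq:budget} again, $u_i(x_i)=v_i$, and no affordable bundle is better. Thus $v$ is a competitive payoff.

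Conversely, let $q$ and $(x_i)_{i\in N}$ be a competitive equilibrium, with payoffs $v$. Let $d_i$ be the bundle containing one unit of product $(\rho,i)$ for every ranking $\rho$. Since $p(\lambda,\pi)\cdot d_i=\lambda_i$ for all $(\lambda,\pi)\in P$, we have $u_i(y+td_i)=u_i(y)+t$ for $t\geq0$. Optimality of $x_i$ therefore requires $q\cdot d_i>0$. The bundle $\omega_i-d_i$ is non-negative and strictly cheaper than $\omega_i$, so Slater's condition holds in $i$'s problem. By the Kuhn--Tucker theorem for concave programmes, there is an $\alpha_i\geq0$ such that
\[
u_i(y)\leq v_i+\alpha_i\,q\cdot(y-\omega_i)\quad\text{for all $y\geq0$.}
\]
We have $\alpha_i>0$, since $u_i$ is unbounded above. Put $\lambda_i=1/\alpha_i$. For any $S$-allocation $(y_i)_{i\in S}$, summing gives $\sum_{i\in S}\lambda_iu_i(y_i)\leq\sum_{i\in S}\lambda_iv_i$. As the economy represents $V$, this says that $h_S(\lambda)\leq\sum_{i\in S}\lambda_iv_i$. So $v$ belongs to the inner core. \qed

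\section{Proof of Proposition~\ref{prop:cara}}
\label{app:cara}

A \emph{mixture on $T$} is a finite list $(\alpha_\ell,S_\ell,v^\ell)_{\ell=1}^L$, where $\alpha_\ell\geq0$, $S_\ell\subseteq T$ is a coalition, $v^\ell\in C_{S_\ell}$, and $\sum_{\ell:S_\ell\ni i}\alpha_\ell=1$ for each $i\in T$. Coalitions may be repeated. The mixture's \emph{value} is the vector $w\in\R^T$ given by
\[
w_i=\sum_{\ell:S_\ell\ni i}\alpha_\ell\,\phi(v^\ell_i).
\]
Let $D_T$ be the set of all values, and let $W(T)=D_T-\R^T_+$. One-term mixtures give (i).

Regard vectors indexed by $S_\ell$ as elements of $\R^T$ by padding them with zeros. A value $w$ is then a vector such that $(\one,w)$ is a non-negative combination of pairs $(\one_{S_\ell},\phi(v^\ell))$. These pairs lie in a space of dimension at most $2n$. By Carath\'eodory's theorem for cones, every value is attained with $L\leq2n$. Since also $\alpha_\ell\leq1$, the set $D_T$ is compact, and $W$ is a game.

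A convex combination of mixtures on $T$ is a mixture on $T$. So is a combination of mixtures on the coalitions $S\subseteq T$, taken with balanced weights. Hence $W$ is totally balanced.

For (ii), it suffices to consider the value $w$ of a mixture with $L\leq2n$. The vector $\alpha$ belongs to the polytope
\[
Q=\Bigl\{\beta\in\R^L_+:\sum_{\ell=1}^L\beta_\ell\one_{S_\ell}=\one\Bigr\},
\]
and so is a convex combination of at most $2n+1$ of its vertices. One of these vertices, $\beta$, therefore satisfies $\alpha\geq\beta/(2n+1)$. Let $J=\{\ell:\beta_\ell>0\}$.

Since $\beta$ is a vertex, the vectors $\one_{S_\ell}$ for $\ell\in J$ are linearly independent. This has two consequences. First, the coalitions $S_\ell$ for $\ell\in J$ are distinct, so $\beta$ defines weights that are balanced on $T$. Second, by Cramer's rule, each $\beta_\ell$ with $\ell\in J$ is a positive integer divided by the absolute determinant of a zero--one matrix of size at most $n$. Hence $\beta_\ell\geq1/n!$, and so
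\[
\alpha_\ell\geq c=\frac1{(2n+1)\,n!}\quad\text{for all $\ell\in J$.}
\]

Let $z_i=\min\{v^\ell_i:\ell\in J,\ S_\ell\ni i\}$ for $i\in T$. By ordinal total balancedness, $z\leq v$ for some $v\in C_T$. Every term in the sum defining $w_i$ is non-positive. Keeping only one term with $\ell\in J$ that attains the minimum $z_i$, we obtain
\[
w_i\leq c\,\phi(z_i)\leq c\,\phi(v_i)=\phi(v_i+\eps),
\]
where the equality holds because $c=e^{-K\eps}$. \qed

\section{Proof of Theorem~\ref{thm:ordinal}(c)}
\label{app:counter}

\begin{lemma}
\label{lemma:thin}
Let $u:\R^m_+\to\R$ be continuous and quasi-concave. For all but countably many $t\in\R$, if $u(x)\geq t$ and $u(y)>t$ then $u(\frac12x+\frac12y)>t$.
\end{lemma}

\begin{proof}
Suppose that the implication fails at $t$ for some $x$ and $y$. Then $z=\frac12x+\frac12y$ has $u(z)=t$, and $x\neq y$. Let $F$ be the face of $\R^m_+$ whose relative interior contains $z$. It contains $x$ and $y$. In what follows, `open' and `interior' refer to the linear span of $F$.

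The sets $U=\{w\in F:u(w)\geq t\}$ and $U'=\{w\in F:u(w)>t\}$ are convex. For small $\eta>0$, the point $y'=(1-\eta)y+\eta z$ is interior to $F$ and has $u(y')>t$. By continuity, it is interior to $U'$, and hence to $U$. Since $z$ lies strictly between $x\in U$ and $y'$, it too is interior to $U$.

As $z\notin U'$, there is a non-zero linear functional $f$ on the span of $F$ with $f(w)\leq f(z)$ for all $w\in U'$. The interior points $w$ of $U$ with $f(w)>f(z)$ form a non-empty open set, on which $u=t$. For a given face, the open sets so obtained for different $t$ are disjoint, so there are only countably many of them. There are finitely many faces.
\end{proof}

Let $n=3$, let $C_S=\{0\}$ for $S\neq N$, and let
\[
C_N=\bigl\{v\in[0,1]^3:v_2+\min\{v_1,v_3\}\leq1\bigr\}.
\]
This game is ordinally totally balanced. Indeed, if $T=N$ and $\delta_N>0$, then the vector of minima in Definition~\ref{def:balanced} is at most $v^N$. In every other case it is at most $0$, and $0\in V(T)$.

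Suppose that a quasi-concave economy represents this game. Choose an $s\in(0,1)$ at which the implication in Lemma~\ref{lemma:thin} holds for both $u_1$ and $u_3$. The vectors $(s,1-s,1)$ and $(1,1-s,s)$ belong to $C_N$, so each is weakly exceeded by the utility vector of some $N$-allocation. The average of these two allocations gives players $1$ and $3$ strictly more than $s$, by the choice of $s$. It gives player $2$ at least $1-s$, by quasi-concavity. Its utility vector $w$ thus has $w_2+\min\{w_1,w_3\}>1$, so $w\notin V(N)$. This is a contradiction. \qed

\end{appendices}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}

\item Afriat, S. N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review,} 8, 67--77.

\item Battigalli, P., Cerreia-Vioglio, S., Maccheroni, F., \& Marinacci, M. (2016). A note on comparative ambiguity aversion and justifiability. \emph{Econometrica,} 84, 1903--1916.

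\item Billera, L. J. (1974). On games without side payments arising from a general class of markets. \emph{Journal of Mathematical Economics,} 1, 129--139.

\item Billera, L. J., \& Bixby, R. E. (1973a). A characterization of Pareto surfaces. \emph{Proceedings of the American Mathematical Society,} 41, 261--267.

\item Billera, L. J., \& Bixby, R. E. (1973b). A characterization of polyhedral market games. \emph{International Journal of Game Theory,} 2, 253--261.

\item Billera, L. J., \& Bixby, R. E. (1974). Market representations of $n$-person games. \emph{Bulletin of the American Mathematical Society,} 80, 522--526.

\item Bondareva, O. N. (1963). Some applications of linear programming methods to the theory of cooperative games [in Russian]. \emph{Problemy Kibernetiki,} 10, 119--139.

\item B\"orgers, T. (1993). Pure strategy dominance. \emph{Econometrica,} 61, 423--430.

\item Curello, G., Sinander, L., \& Whitmeyer, M. (2026). The comparative statics of dominance. Working paper, version of 12 August 2026; first posted on arXiv in December 2025.

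\item Hart, S. (1982). The number of commodities required to represent a market game. \emph{Journal of Economic Theory,} 27, 163--169.

\item Inoue, T. (2013). Representation of non-transferable utility games by coalition production economies. \emph{Journal of Mathematical Economics,} 49, 141--149.

\item Kannai, Y. (1992). The core and balancedness. In R. J. Aumann \& S. Hart (Eds.), \emph{Handbook of game theory with economic applications} (Vol.~1, pp.~355--395). North-Holland.

\item Mas-Colell, A. (1975). A further result on the representation of games by markets. \emph{Journal of Economic Theory,} 10, 117--122.

\item Qin, C.-Z. (1993). A conjecture of Shapley and Shubik on competitive outcomes in the cores of NTU market games. \emph{International Journal of Game Theory,} 22, 335--344.

\item Scarf, H. E. (1967). The core of an $N$ person game. \emph{Econometrica,} 35, 50--69.

\item Shapley, L. S. (1967). On balanced sets and cores. \emph{Naval Research Logistics Quarterly,} 14, 453--460.

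\item Shapley, L. S. (1969). Utility comparison and the theory of games. In \emph{La d\'ecision} (pp.~251--263). \'Editions du CNRS.

\item Shapley, L. S., \& Shubik, M. (1969). On market games. \emph{Journal of Economic Theory,} 1, 9--25.

\item Shapley, L. S., \& Shubik, M. (1975). Competitive outcomes in the cores of market games. \emph{International Journal of Game Theory,} 4, 229--237.

\item Weber, R. J. (1977). Attainable sets of quasiconcave markets. \emph{Proceedings of the American Mathematical Society,} 64, 104--111.

\item Weber, R. J. (1978). Attainable sets of quasiconcave markets, II: Convexifiable sets. \emph{Mathematics of Operations Research,} 3, 257--264.

\item Weinstein, J. (2016). The effect of changes in risk attitude on strategic behavior. \emph{Econometrica,} 84, 1881--1902.

\item Yannakakis, M. (1991). Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences,} 43, 441--466.

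\end{list}

\end{document}
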